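# A short proof of the newform $K$-type theorem for $\mathrm{GL}_n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Humphries decomposed the locally constant functions on the nonarchimedean unit sphere under $\mathrm{GL}_n(\mathcal O)$, and used the result to characterise newforms by their $K$-type. We give short proofs of both theorems. The original proof of the second quotes the newform theorem of Jacquet, Piatetski-Shapiro and Shalika and the oldform count of Reeder. We prove these as well, without zeta integrals or a functional equation. The argument rests on one orbit count and on the fact that two generators of a free module of rank one differ by a unit.

## 1. Introduction

### Notation

Let $F$ be a nonarchimedean local field of any characteristic, with ring of integers $\mathcal O$ and maximal ideal $\mathfrak p=\varpi\mathcal O$. Put $G_n=\mathrm{GL}_n(F)$, $K=K_n=\mathrm{GL}_n(\mathcal O)$ and $e_n=(0,\dots,0,1)$. For $m\ge0$ put
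$$K(m)=\{k\in K: k\equiv 1 \bmod \mathfrak p^m\},\qquad \Gamma(m)=\Gamma_n(m)=\{k\in K: e_nk\equiv e_n \bmod \mathfrak p^m\}.$$
Let $J$ be the stabiliser of $e_n$ in $K$. In [H] the groups $\Gamma(m)$ and $J$ are called $K_1(\mathfrak p^m)$ and $K_{n-1,1}$.

All representations are smooth and complex. The *level* of an irreducible representation $\tau$ of $K$ is the least $m$ such that $\tau$ is trivial on $K(m)$. The level of a character $\chi$ of $\mathcal O^\times$ is written $c(\chi)$. For a representation $V$ of $K$, let $V^\tau$ be its $\tau$-isotypic part, and let $V(m)$ be the sum of the $V^\tau$ with $\tau$ of level $m$.

The group $K$ acts transitively on the sphere $S=\{x\in F^n:\max_i|x_i|=1\}\cong J\backslash K$. Let $\mathcal C$ be the space of locally constant functions on $S$, with the inner product given by the invariant probability measure. Let $\mathcal C_\chi$ be the subspace on which the scalars $\mathcal O^\times$ act by $\chi$. Let $\mathcal H_{\chi,m}$ be the orthogonal complement of $\mathcal C_\chi^{K(m-1)}$ in $\mathcal C_\chi^{K(m)}$, where $\mathcal C_\chi^{K(-1)}=0$. Write $\tau_{\chi,m}$ for the representation of $K$ on $\mathcal H_{\chi,m}$.

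### The theorems

**Theorem A** ([H, Theorem 2.16 and its corollary]). *Let $n\ge2$. There is an orthogonal decomposition*
$$\mathcal C=\bigoplus_\chi\bigoplus_{m\ge c(\chi)}\mathcal H_{\chi,m},\qquad\text{with}\qquad \mathcal C_\chi^{K(m)}=\bigoplus_{\ell=c(\chi)}^m\mathcal H_{\chi,\ell}.$$
*For $m\ge c(\chi)$, the representation $\tau_{\chi,m}$ is irreducible of level $m$, and its $J$-fixed vectors form a line. Every irreducible representation of $K$ with a nonzero $J$-fixed vector is isomorphic to exactly one of these.*

In the next two theorems, $(\pi,V)$ is a representation $\pi_1\times\dots\times\pi_s$ of $G_n$, where $\times$ is normalised parabolic induction and each $\pi_i$ is irreducible and essentially square-integrable. This covers all induced representations of Langlands type, and hence all generic irreducible representations. Let $\chi_\pi$ be the restriction of the central character to $\mathcal O^\times$. As in [H], the *conductor exponent* $c=c(\pi)$ is the least $m$ with $V^{\Gamma(m)}\ne0$. Its existence is part of what we prove.

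**Theorem B** ([H, Theorem 4.11]). *Let $n\ge2$. Then $V(m)^J=0$ for $m<c$. For $m\ge c$,*
$$V(m)^J=(V^{\tau_{\chi_\pi,m}})^J,\qquad \dim V(m)^J=\binom{m-c+n-2}{n-2},$$
*and this number is the multiplicity of $\tau_{\chi_\pi,m}$ in $\pi$. For every $m\ge 0$,*
$$V^{\Gamma(m)}=\bigoplus_{\ell=0}^mV(\ell)^J=\bigoplus_{\ell=c}^m(V^{\tau_{\chi_\pi,\ell}})^J.$$
*In particular, the newform line is $V^{\Gamma(c)}=V(c)^J=(V^{\tau_{\chi_\pi,c}})^J$.*

Humphries also describes $V^{\Gamma(m)}$ as the space on which $K_0(\mathfrak p^m)=\mathcal O^\times\Gamma(m)$ acts by $a\gamma\mapsto\chi_\pi(a)$. This is immediate, since scalars act on $V$ by $\chi_\pi$.

For an admissible representation $V$ of $K_n$, define
$$D_V(t)=\sum_{m\ge0}\dim V^{\Gamma_n(m)}\,t^m .$$
The results that [H] quotes in proving Theorem B amount to the following statement.

**Theorem C** ([JPSS], [R]). *For some integer $c\geq 0$, we have $D_\pi(t)=t^{c}/(1-t)^n$.*

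### Previously known proofs

Theorem A is due to Casselman [C2] for $n=2$. Hill [Hi] treated trivial $\chi$, and Petrov sketched a version for $\mathrm{SL}_n(\mathcal O)$; see [H, §1.1]. Humphries's proof computes indices, a double coset decomposition and the dimension of an endomorphism algebra. To reach Theorem B, he computes the zonal spherical functions, proves an addition theorem, derives identities between projectors, and then quotes Theorem C.

Theorem C is due to Casselman [C1] for $n=2$. In general, its leading term is the newform theorem of Jacquet, Piatetski-Shapiro and Shalika [JPSS]. A gap in their proof was repaired by Jacquet [J] and by Matringe [M]. The other terms are due to Reeder [R]. These proofs rest on the Rankin–Selberg integrals for $\mathrm{GL}_n\times \mathrm{GL}_{n-1}$ and their functional equation. The extension to nongeneric representations by Atobe, Kondo and Yasuda [AKY] also uses Rankin–Selberg integrals. Girsch and Kurinczuk [GiK] give a direct proof for depth zero cuspidal representations.

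### What is new

The statements are known. The contribution is a simpler proof, in two parts.

1. Sections 2 and 3 prove Theorem A, and deduce Theorem B from Theorem C, using two elementary lemmas. They need no index computations, endomorphism algebras, spherical functions or projector identities. These two sections replace the proofs in [H].
2. Section 4 proves Theorem C, which [H] takes as given. It uses no Rankin–Selberg integrals, $L$-factors, $\varepsilon$-factors or formula for spherical Whittaker functions. The conductor appears as the exponent of a unit in a Laurent polynomial ring. The inputs are four standard structural facts about $G_n$, stated in §4.1, none of which mentions conductors or newforms.

Several ingredients have precedents. Lemma 2 is a special case of the Mackey decomposition in [AKY, Proposition 5.2], and a related orbit count is sketched at the end of [H, §2]. The alternating sum for the Steinberg representation is also used in [AKY]. Derivatives are used to study newforms in [M], and Hecke operators are used to produce oldforms in [R]. Formula (3) is a weak form of Shintani's recursion [S], and Lemma 4 belongs to the classical theory [C1], [JPSS]. The idea of comparing $\pi$ with its transpose-inverse twist on the mirabolic subgroup goes back to Gelfand and Kazhdan [GK]. All four lemmas are proved in full below.

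## 2. Two lemmas

**Lemma 1.** *For every admissible representation $V$ of $K$,*
$$V^{K(m)}=\bigoplus_{\ell\le m}V(\ell),\qquad V^{\Gamma(m)}=\bigoplus_{\ell\le m}V(\ell)^J,\qquad \sum_{m\ge0}\dim V(m)^J\,t^m=(1-t)D_V(t).$$

*Proof.* Since $K(m)$ is normal, its fixed space in an irreducible representation is zero or everything. This gives the first identity.

Next, $\Gamma(m)=JK(m)$. This is clear for $m=0$. For $m\ge1$ and $\gamma\in\Gamma(m)$, let $h$ be the identity matrix with its last row replaced by $e_n\gamma$. Then $h\in K(m)$ and $\gamma h^{-1}\in J$.

Taking $J$-fixed vectors in the first identity therefore gives the second. Taking dimensions gives the third. ∎

Let $n=n_1+n_2$ with $n_i\ge1$, and let $Q\subset K_n$ be the group of block matrices $\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$ with $a\in K_{n_1}$ and $d\in K_{n_2}$. For admissible representations $\sigma_i$ of $K_{n_i}$, put $\sigma_1\times\sigma_2=\operatorname{Ind}_Q^{K_n}(\sigma_1\otimes\sigma_2)$. By the Iwasawa decomposition, parabolic induction for $G_n$ restricts to this operation on $K_n$.

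**Lemma 2.** $D_{\sigma_1\times\sigma_2}=D_{\sigma_1}D_{\sigma_2}$.

*Proof.* Let $S_m\cong\Gamma(m)\backslash K$ be the image of $S$ in $(\mathcal O/\mathfrak p^m)^n$. Evaluating functions at double coset representatives gives Mackey's formula
$$(\sigma_1\times\sigma_2)^{\Gamma(m)}\cong\bigoplus_{x\in S_m/Q}(\sigma_1\otimes\sigma_2)^{\operatorname{Stab}_Q(x)}.$$

The group $Q$ acts by $(y,z)\mapsto(ya,\,yb+zd)$. The entries of $y$ together with $\mathfrak p^m$ generate an ideal $\mathfrak p^i$, with $0\le i\le m$, that depends only on the orbit. Using $a$, we can make $y=\varpi^ie_{n_1}$. We can then make $z=e_{n_2}$: use $b$ if $i=0$, and use $d$ if $i>0$, in which case $z$ has a unit entry. So the orbits are represented by
$$x_i=(\varpi^ie_{n_1},\,e_{n_2}),\qquad 0\le i\le m.$$

The stabiliser of $x_i$ is defined by
$$\varpi^ie_{n_1}a\equiv\varpi^ie_{n_1},\qquad \varpi^ie_{n_1}b+e_{n_2}d\equiv e_{n_2}\pmod{\mathfrak p^m}.$$
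The first congruence says that $a\in\Gamma_{n_1}(m-i)$. The second can be solved for $b$ exactly when $d\in\Gamma_{n_2}(i)$. Since $b$ acts trivially on $\sigma_1\otimes\sigma_2$,
$$(\sigma_1\times\sigma_2)^{\Gamma(m)}\cong\bigoplus_{i=0}^m\sigma_1^{\Gamma_{n_1}(m-i)}\otimes\sigma_2^{\Gamma_{n_2}(i)}.\qquad∎$$

For the trivial representation $\mathbf 1_n$ of $K_n$ and a character $\chi$ of $\mathcal O^\times$, the definitions give
$$D_{\mathbf 1_n}=\frac1{1-t},\qquad D_\chi=\frac{t^{c(\chi)}}{1-t}.\tag{1}$$

## 3. Theorems A and B

**Proof of Theorem A.** Distinct isotypic subspaces of $\mathcal C$ are orthogonal. Hence Lemma 1 gives $\mathcal H_{\chi,m}=\mathcal C_\chi(m)$. This space is zero for $m<c(\chi)$, because some scalar in $K(m)$ then acts on $\mathcal C_\chi$ by a constant other than $1$. The two decompositions follow.

The map sending $f$ to the function $k\mapsto f(e_nk)$ identifies $\mathcal C_\chi$ with $\mathbf 1_{n-1}\times\chi$. By Lemmas 1 and 2 and (1),
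$$\sum_m\dim\mathcal H_{\chi,m}^J\,t^m=\frac{t^{c(\chi)}}{1-t}.$$
So $\mathcal H_{\chi,m}^J$ is a line for every $m\ge c(\chi)$.

Every nonzero $K$-submodule of $\mathcal C$ contains a nonzero $J$-fixed vector: by transitivity it contains some $f$ with $f(e_n)\neq0$, and averaging over $J$ preserves this value. Hence $\mathcal H_{\chi,m}$ is not a direct sum of two nonzero submodules, so it is irreducible.

Finally, let $\tau$ be irreducible with a $J$-fixed vector $w\ne0$, and choose an invariant inner product on it. Sending $v$ to the function $e_nk\mapsto\langle\tau(k)v,w\rangle$ embeds $\tau$ in $\mathcal C$. Thus $\tau\cong\tau_{\chi,m}$, where $\chi$ is its central character and $m$ is its level. ∎

**Proof of Theorem B from Theorem C.** By Lemma 1 and Theorem C,
$$\sum_m\dim V(m)^J\,t^m=\frac{t^c}{(1-t)^{n-1}}.$$
This gives the vanishing for $m<c$ and the dimension formula.

Every $K$-type of $\pi$ has central character $\chi_\pi$. By Theorem A, the only one of level $m$ that can have a nonzero $J$-fixed vector is $\tau_{\chi_\pi,m}$, and each copy of it contributes one dimension to $V(m)^J$. This identifies $V(m)^J$ and gives the multiplicity. The formula for $V^{\Gamma(m)}$ is now Lemma 1. ∎

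## 4. Theorem C

### 4.1. Four standard facts

Let $P\subset G_n$ be the mirabolic subgroup, that is, the stabiliser of $e_n$. Let $N_k\subset G_k$ be the upper unitriangular group, and put $N=N_n$ and $\nu=|\det|$. Fix a character $\psi$ of $F$ that is trivial on $\mathcal O$ but not on $\mathfrak p^{-1}$. For $u\in N_k$, put $\psi(u)=\psi(\sum_i u_{i,i+1})$.

**(F1)** [BZ, §§3.2, 3.5]. A representation $(\pi,V)$ of $G_n$ has a $P$-stable filtration $V=V_1\supset\dots\supset V_n\supset V_{n+1}=0$ with
$$V_k/V_{k+1}\cong\operatorname{c-Ind}_{R_k}^P\big(\nu^{k/2}\pi^{(k)}\otimes\psi\big),\qquad R_k=\left\{\begin{pmatrix}g&*\\0&u\end{pmatrix}:g\in G_{n-k},\ u\in N_k\right\}.$$
Here the compact induction is unnormalised, and $\pi^{(k)}$ is the $k$-th derivative of $\pi$, a representation of $G_{n-k}$. We put $\pi^{(0)}=\pi$.

**(F2)** [Z, Theorem 9.3 and Proposition 9.6]. Every irreducible essentially square-integrable representation $\pi$ of $G_n$ is the unique irreducible quotient $\Delta_l(\rho)$ of some $\rho\times\nu\rho\times\dots\times\nu^{l-1}\rho$. Here $\rho$ is an irreducible cuspidal representation of $G_d$ and $n=ld$. We have $\pi^{(k)}=0$ unless $d\mid k$. Moreover $\pi^{(id)}=\Delta_{l-i}(\nu^i\rho)$ for $0\le i<l$, and $\dim\pi^{(n)}=1$.

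**(F3)** [C3], [BS]. Let $\mathrm{St}_n$ be the Steinberg representation. Its unramified twists are the $\Delta_n(\rho)$ with $\rho$ an unramified character of $G_1$. In the Grothendieck group,
$$[\mathrm{St}_n]=\sum_{n_1+\dots+n_s=n}(-1)^{n-s}\,[C^\infty(P_{n_1,\dots,n_s}\backslash G_n)].$$
The sum is over compositions of $n$, and $P_{n_1,\dots,n_s}$ is the corresponding standard parabolic subgroup.

**(F4)** [C4, Proposition 2.6]. An irreducible representation of $G_d$ with a nonzero $K_d$-fixed vector embeds in an unramified principal series. In particular, it is not cuspidal if $d\ge2$.

### 4.2. Reduction

By Lemma 2, it suffices to prove Theorem C when $\pi$ is essentially square-integrable. The case $n=1$ is (1), so let $n\ge2$.

The series $D$ is additive in exact sequences and unchanged by unramified twists. On $K$, the representation $C^\infty(P_{n_1,\dots,n_s}\backslash G_n)$ is $\mathbf 1_{n_1}\times\dots\times\mathbf 1_{n_s}$. So if $\pi$ is an unramified twist of $\mathrm{St}_n$, then (F3), Lemma 2 and (1) give
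$$D_\pi=\sum_{s=1}^n\binom{n-1}{s-1}\frac{(-1)^{n-s}}{(1-t)^s}=\frac1{1-t}\left(\frac1{1-t}-1\right)^{n-1}=\frac{t^{n-1}}{(1-t)^n}.$$

*From now on, $\pi=\Delta_l(\rho)$ is not an unramified twist of $\mathrm{St}_n$.* Then $\rho$ is not an unramified character, so $\rho^{K_d}=0$ by (F4). By Lemma 2 at $t=0$, no product of unramified twists of $\rho$ has a nonzero vector fixed by the maximal compact subgroup. The same then holds for its quotients. Hence (F2) gives
$$(\pi^{(k)})^{K_{n-k}}=0\qquad(0\le k<n).\tag{2}$$

### 4.3. A free module of rank one

Put $r=n-1$, and embed $G_r$ in $G_n$ as the upper left block. For an ideal $I\subset \mathcal O$, put
$$U(I)=\left\{\begin{pmatrix}1_r&b\\0&1\end{pmatrix}:b\in I^r\right\},\qquad U^-(I)={}^tU(I).$$
For $\lambda\in\mathbb Z^r$, put $\varpi^\lambda=\operatorname{diag}(\varpi^{\lambda_1},\dots,\varpi^{\lambda_r},1)$. Call $\lambda$ *dominant* if $\lambda_1\ge\dots\ge\lambda_r$, and a *partition* if in addition $\lambda_r\ge0$. Let $\omega_j=(1,\dots,1,0,\dots,0)\in\mathbb Z^r$ have $j$ ones.

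On $E=V^{K_r}$, define the Hecke operators
$$T_jf=\int_{K_r}\pi(k\varpi^{-\omega_j})f\,dk\qquad(0\le j\le r),$$
where $K_r$ has volume $1$. They commute by Gelfand's trick, since transposition preserves every double coset of $K_r$ in $G_r$. Also $T_0=1$, and $T_r=\pi(\varpi^{-\omega_r})$ is invertible. Letting $X_j$ act by $T_j$ therefore makes $E$ a module over
$$\Lambda=\mathbb C[X_1,\dots,X_{r-1},X_r^{\pm1}].$$

**Lemma 3.** *The $\Lambda$-module $E$ is free of rank one, with a generator $v$ such that*
$$E\cap V^{U(\mathcal O)}=\mathbb C[X_1,\dots,X_r]\,v.$$

*Proof.* We use the Iwasawa decomposition $P=\bigsqcup_{\lambda\in\mathbb Z^r} N\varpi^\lambda K_r$.

*Step 1: $E\subset V_n$.* Let $1\le k<n$, and let $f$ be a $K_r$-fixed function in the induced representation $V_k/V_{k+1}$ of (F1). Since $R_k$ contains $N$ and $G_{n-k}$, the function $f$ is determined by its values at those $\varpi^\lambda$ with $\lambda_1=\dots=\lambda_{n-k}=0$. These matrices commute with $K_{n-k}\subset R_k\cap K_r$. So the values are $K_{n-k}$-fixed, and they vanish by (2). Thus $E=V_n^{K_r}$, where $V_n=\operatorname{c-Ind}_N^P\psi$ because $\dim\pi^{(n)}=1$.

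*Step 2: a basis.* The character $\psi$ is trivial on $N\cap\varpi^\lambda K_r\varpi^{-\lambda}$ exactly when $\lambda$ is dominant. So $E$ has a basis $(\delta_\lambda)$ indexed by dominant $\lambda$, where $\delta_\lambda$ is supported on $N\varpi^\lambda K_r$ and $\delta_\lambda(\varpi^\lambda)=1$. Put $\delta_\lambda=0$ for all other $\lambda$.

For $k\in K_r$, right translation by $\left(\begin{smallmatrix}1_r&b\\0&1\end{smallmatrix}\right)$ multiplies the value of a function at $\varpi^\lambda k$ by $\psi(\varpi^{\lambda_r}e_rkb)$. Hence $E\cap V^{U(\mathcal O)}$ is spanned by the $\delta_\lambda$ with $\lambda$ a partition.

*Step 3: triangularity.* The map $gK_r\mapsto g\mathcal O^r/\mathcal O^r$ identifies the cosets in $K_r\varpi^{-\omega_j}K_r$ with the $j$-dimensional subspaces of $\varpi^{-1}\mathcal O^r/\mathcal O^r$. By Gaussian elimination, every such subspace is the image of a coordinate subspace under an upper unitriangular matrix. So each coset has a representative $u\varpi^{-\epsilon}$, where $u\in N\cap K_r$ and $\epsilon\in\{0,1\}^r$ has $j$ ones.

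If $\mu$ is dominant, then $\varpi^\mu u\varpi^{-\mu}$ has integral entries, so $f(\varpi^\mu u\varpi^{-\epsilon})=f(\varpi^{\mu-\epsilon})$ for $f\in E$. Therefore
$$T_j\delta_\lambda=\sum_\epsilon p_\epsilon\,\delta_{\lambda+\epsilon},\tag{3}$$
where $p_\epsilon>0$ is the proportion of cosets of type $\epsilon$.

The lexicographically largest $\epsilon$ in (3) is $\omega_j$. So for $\alpha\in\mathbb Z_{\ge0}^r$ and $\lambda=\sum_j\alpha_j\omega_j$, the vector $X^\alpha\delta_0$ is a nonzero multiple of $\delta_\lambda$ plus a combination of $\delta_\mu$, where $\mu$ runs over lexicographically smaller partitions of the same size. Each partition $\lambda$ arises from exactly one $\alpha$, and there are finitely many partitions of each size. Hence the $X^\alpha\delta_0$ form a basis of $E\cap V^{U(\mathcal O)}$.

Finally, $T_r\delta_\lambda=\delta_{\lambda+(1,\dots,1)}$. So every vector of $E$ is moved into $E\cap V^{U(\mathcal O)}$ by a power of the invertible operator $T_r$. Thus $E$ is free over $\Lambda$ on $v=\delta_0$. ∎

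### 4.4. Generators of $\Gamma(m)$

**Lemma 4.** *The group $\Gamma(m)$ is generated by $K_r$, $U(\mathcal O)$ and $U^-(\mathfrak p^m)$.*

*Proof.* Let $L\subset\Gamma(m)$ be the subgroup they generate. If $m=0$, then $L$ contains all elementary matrices and all $\operatorname{diag}(a,1,\dots,1)$ with $a\in\mathcal O^\times$, so $L=K$.

Let $m\ge1$. Every $\gamma=\left(\begin{smallmatrix}a&b\\y&d\end{smallmatrix}\right)\in\Gamma(m)$ has $a\in K_r$ and factors as
$$\gamma=\begin{pmatrix}1_r&0\\ya^{-1}&1\end{pmatrix}\begin{pmatrix}a&0\\0&z\end{pmatrix}\begin{pmatrix}1_r&a^{-1}b\\0&1\end{pmatrix},\qquad z=d-ya^{-1}b=\frac{\det\gamma}{\det a}\in1+\mathfrak p^m.$$
So $\gamma\in L$ if and only if $\operatorname{diag}(1_r,z)\in L$.

Now take $b\in\mathcal O^r$ and $y\in(\mathfrak p^m)^r$. The element $\left(\begin{smallmatrix}1_r&b\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1_r&0\\y&1\end{smallmatrix}\right)$ lies in $L$ and has $z=\det(1_r+by)^{-1}=(1+yb)^{-1}$. This takes every value in $1+\mathfrak p^m$. Hence $L=\Gamma(m)$. ∎

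### 4.5. End of the proof

Define $\pi^\iota(g)=\pi({}^tg^{-1})$ on the same space $V$. This involution preserves the class of essentially square-integrable representations and the subclass of unramified twists of $\mathrm{St}_n$. So Lemma 3 also applies to $\pi^\iota$.

The space $E$ is unchanged, and $U(\mathcal O)$ is replaced by $U^-(\mathcal O)$. Since $\omega_j$ is a permutation of $\omega_r-\omega_{r-j}$, the operator $T_j$ is replaced by $T_{r-j}T_r^{-1}$. With the convention $X_0=1$, the substitution $X_j\mapsto X_{r-j}/X_r$ is an involutive automorphism of $\Lambda$. Lemma 3 for $\pi^\iota$ therefore gives a second generator $v'$ of the same $\Lambda$-module $E$, with
$$E\cap V^{U^-(\mathcal O)}=\mathbb C\left[\frac1{X_r},\frac{X_1}{X_r},\dots,\frac{X_{r-1}}{X_r}\right]v'.$$

Two generators of a free module of rank one differ by a unit. The units of $\Lambda$ are the nonzero scalar multiples of the powers of $X_r$. After rescaling $v'$, we thus have
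$$v'=X_r^{-c}\,v\qquad\text{for some }c\in\mathbb Z.$$

Conjugation by $\varpi^{-m\omega_r}$ centralises $K_r$ and carries $U^-(\mathcal O)$ to $U^-(\mathfrak p^m)$. Hence
$$E\cap V^{U^-(\mathfrak p^m)}=X_r^{m-c}\,\mathbb C\left[\frac1{X_r},\frac{X_1}{X_r},\dots,\frac{X_{r-1}}{X_r}\right]v.$$
In terms of the basis of $E$ formed by the $X^\alpha v$, with $X^\alpha$ a monomial of $\Lambda$, this is the span of those with $\alpha_1+\dots+\alpha_r\le m-c$. By Lemma 3, $E\cap V^{U(\mathcal O)}$ is the span of those with $\alpha_r\ge0$. By Lemma 4, the intersection of these two spaces is $V^{\Gamma(m)}$. So for every $m\ge0$,
$$V^{\Gamma(m)}=\{\,f\cdot v\;:\;f\in\mathbb C[X_1,\dots,X_{n-1}],\ \deg f\le m-c\,\}.$$

Since $V^K=0$ by (2), we have $c>0$. The space $V^{\Gamma(m)}$ is zero for $m<c$ and has dimension $\binom{m-c+n-1}{n-1}$ for $m\ge c$. That is, $D_\pi=t^c/(1-t)^n$. This proves Theorem C and completes the proof of Theorem B. ∎

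## References

- **[AKY]** H. Atobe, S. Kondo, S. Yasuda, *Local newforms for the general linear groups over a non-archimedean local field*, Forum Math. Pi 10 (2022); arXiv:2110.09070.
- **[BS]** A. Borel, J.-P. Serre, *Cohomologie d'immeubles et de groupes S-arithmétiques*, Topology 15 (1976), 211–232.
- **[BZ]** I. N. Bernstein, A. V. Zelevinsky, *Induced representations of reductive $\mathfrak p$-adic groups I*, Ann. Sci. École Norm. Sup. 10 (1977), 441–472.
- **[C1]** W. Casselman, *On some results of Atkin and Lehner*, Math. Ann. 201 (1973), 301–314.
- **[C2]** W. Casselman, *The restriction of a representation of $\mathrm{GL}_2(k)$ to $\mathrm{GL}_2(\mathfrak o)$*, Math. Ann. 206 (1973), 311–318.
- **[C3]** W. Casselman, *The Steinberg character as a true character*, Proc. Sympos. Pure Math. 26 (1973), 413–417.
- **[C4]** W. Casselman, *The unramified principal series of $\mathfrak p$-adic groups I*, Compositio Math. 40 (1980), 387–406.
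- **[GK]** I. M. Gelfand, D. A. Kazhdan, *Representations of the group $\mathrm{GL}(n,K)$ where $K$ is a local field*, in Lie Groups and Their Representations, Halsted, 1975, 95–118.
- **[GiK]** J. Girsch, R. Kurinczuk, *Newforms in cuspidal representations*, arXiv:2502.00116.
- **[H]** P. Humphries, *The newform $K$-type and $p$-adic spherical harmonics*, arXiv:2009.08571.
- **[Hi]** G. Hill, *On the nilpotent representations of $\mathrm{GL}_n(\mathcal O)$*, Manuscripta Math. 82 (1994), 293–311.
- **[J]** H. Jacquet, *A correction to "Conducteur des représentations du groupe linéaire"*, Pacific J. Math. 260 (2012), 515–525.
- **[JPSS]** H. Jacquet, I. I. Piatetski-Shapiro, J. Shalika, *Conducteur des représentations du groupe linéaire*, Math. Ann. 256 (1981), 199–214.
- **[M]** N. Matringe, *Essential Whittaker functions for $\mathrm{GL}(n)$*, Doc. Math. 18 (2013), 1191–1214.
- **[R]** M. Reeder, *Old forms on $\mathrm{GL}_n$*, Amer. J. Math. 113 (1991), 911–930.
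- **[S]** T. Shintani, *On an explicit formula for class-1 "Whittaker functions" on $\mathrm{GL}_n$ over $\mathfrak P$-adic fields*, Proc. Japan Acad. 52 (1976), 180–182.
- **[Z]** A. V. Zelevinsky, *Induced representations of reductive $\mathfrak p$-adic groups II*, Ann. Sci. École Norm. Sup. 13 (1980), 165–210.
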